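\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}

\newenvironment{Proof}[1][Proof]{\removelastskip\par\medskip
\noindent{\em #1.} \rm}{\hfill$\square$\par\medbreak}

\title{\bf Fractional diffusion-wave equation:\\
hidden regularity from a fixed-time estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
Let $1<\alpha<2$ and let $\Omega\subset\R^N$, $N\ge1$, be open, bounded and of class $C^2$. This note concerns the problem
\begin{equation}\label{eq:problem}
\begin{cases}
\partial_t^{\alpha}u=\triangle u & \text{in } (0,\infty)\times\Omega,\\
u=0 & \text{on } (0,\infty)\times\partial\Omega,\\
u(0)=u_0,\quad \partial_tu(0)=u_1 & \text{in } \Omega,
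\end{cases}
\end{equation}
in which $\partial_t^\alpha$ is the Caputo derivative,
\begin{equation*}
\partial_t^{\alpha}f(t)=\frac1{\Gamma(2-\alpha)}\int_0^t(t-\tau)^{1-\alpha}f''(\tau)\,d\tau .
\end{equation*}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $A$ for $-\triangle$ with Dirichlet conditions. Loreti and Sforza \cite{LS} obtained the two theorems below, apart from the fixed-time bound \eqref{eq:fixed}. Our purpose is a short proof of the second one, their hidden regularity theorem. The first is not needed for it and is proved for completeness.

\begin{theorem}\label{th:interior}
Let $T>0$, $u_0\in H^1_0(\Omega)$, $u_1\in L^2(\Omega)$. The weak solution of \eqref{eq:problem} satisfies
\begin{itemize}
\item[(i)] $u\in C([0,T];H^1_0(\Omega))\cap C^1([0,T];D(A^{-\theta}))$ for $\frac{2-\alpha}{2\alpha}<\theta\le\frac12$, with $u(0)=u_0$ and $\partial_tu(0)=u_1$;
\item[(ii)] $u\in L^2(0,T;D(A^{\frac12+\theta}))$ for $0<\theta<\frac1{2\alpha}$;
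\item[(iii)] $\partial_t^\alpha u\in L^2(0,T;D(A^{-\theta}))$ for $\frac{\alpha-1}{2\alpha}<\theta<\frac12$.
\end{itemize}
In each case the norm is at most $C(\|\nabla u_0\|+\|u_1\|)$, where $C=C(\alpha,\Omega,\theta,T)$.
\end{theorem}

\begin{theorem}\label{th:main}
Let $u_0\in H^1_0(\Omega)$, $u_1\in L^2(\Omega)$. The normal derivative $\partial_\nu u$ of the weak solution of \eqref{eq:problem} lies in $C((0,\infty);L^2(\partial\Omega))$ and, with $C=C(\alpha,\Omega)$,
\begin{equation}\label{eq:fixed}
\int_{\partial\Omega}|\partial_\nu u(t)|^2\,d\sigma
\le C\,t^{-\alpha/2}\big(\|\nabla u_0\|^2+t^{2-\alpha}\|u_1\|^2\big),\qquad t>0 .
\end{equation}
Consequently, for every $T>0$ and a constant $c_0(T)$ independent of the data,
\begin{equation}\label{eq:hidden}
\int_0^T\!\!\int_{\partial\Omega}|\partial_\nu u|^2\,d\sigma\,dt
\le c_0(T)\big(\|\nabla u_0\|^2+\|u_1\|^2\big).
\end{equation}
\end{theorem}

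The idea is as follows. At each time the boundary integral is controlled by the product $\|\nabla u(t)\|\,\|\triangle u(t)\|$. The first factor is bounded near $t=0$, and the second is $O(t^{-\alpha/2})$. This power is not square integrable, so the usual trace estimate in $H^2(\Omega)$ is not enough. But it occurs only once in the product, and it is integrable because $\alpha<2$.

For the wave equation, \eqref{eq:hidden} is classical and is proved by multipliers, see \cite{LT,Lio,K}. The proof in \cite{LS} adapts that method. It applies a Riemann--Liouville integral to the equation, derives two multiplier identities, and estimates Gagliardo seminorms in time through the duality of $D(A^\theta)$ and $D(A^{-\theta})$. It returns to $\partial_\nu u$ by the description of the range of the fractional integral in \cite{GLY}. Multipliers are also used in the later papers \cite{LS2,LS3} on related equations. None of these steps occurs here: Theorem \ref{th:main} needs no Sobolev space of fractional order and no approximation by more regular solutions.

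The ingredients are known, and we prove each of them. Lemma \ref{le:ML} is the standard bound for Mittag--Leffler functions, obtained from their classical contour representation \cite[Theorem 1.6]{P}. Lemma \ref{le:smooth} is the eigenfunction computation of \cite{SY} and \cite[Section 3]{LS}, carried to the endpoint $\theta=\frac12$. Lemma \ref{le:trace} is the argument of \cite[Theorem 1.5.1.10]{G} applied to a gradient. Normal derivatives for fractional equations are treated through $H^2$ regularity in \cite{KOSY}, and observation estimates for abstract parabolic Volterra equations are studied in \cite{HJ}. What this note adds is the observation that the three lemmas suffice for \eqref{eq:hidden} and give the stronger bound \eqref{eq:fixed}.

\section{Preliminaries}
The operator $A$ has domain $D(A)=H^2(\Omega)\cap H^1_0(\Omega)$, and elliptic regularity on $C^2$ domains \cite[Theorem 9.25]{B} gives
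\begin{equation}\label{eq:elliptic}
\|w\|_{H^2(\Omega)}\le C\|\triangle w\|,\qquad w\in D(A).
\end{equation}
Let $\{e_n\}$ be an orthonormal basis of $L^2(\Omega)$ with $Ae_n=\lambda_ne_n$ and $0<\lambda_1\le\lambda_2\le\cdots$. For real $\theta$, the norm of $w=\sum w_ne_n$ in $D(A^\theta)$ is $\big(\sum\lambda_n^{2\theta}|w_n|^2\big)^{1/2}$. In particular $D(A^{\frac12})=H^1_0(\Omega)$, and
\begin{equation*}
\|w\|_{D(A^{\frac12})}=\|\nabla w\|,\qquad \|w\|_{D(A)}=\|\triangle w\|.
\end{equation*}
The norm $\|w\|_{D(A^{\frac12+\theta})}$ in Theorem \ref{th:interior}(ii) is the quantity written $\|\nabla w\|_{D(A^\theta)}$ in \cite[Section 3]{LS}.

The Mittag--Leffler functions are $E_{\alpha,\beta}(z)=\sum_{k\ge0}z^k/\Gamma(\alpha k+\beta)$, $\beta>0$.

\begin{lemma}\label{le:ML}
There is $C=C(\alpha,\beta)$ such that
\begin{equation}\label{eq:ML}
|E_{\alpha,\beta}(-\mu)|\le C\mu^{-s},\qquad \mu>0,\quad 0\le s\le1 .
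\end{equation}
\end{lemma}
\begin{Proof}
Fix $\varphi\in(\frac\pi2,\frac\pi\alpha)$. Let $\gamma_r$ be the boundary of $\{|z|>r,\ |\arg z|<\varphi\}$, oriented from $\infty e^{-i\varphi}$ to $\infty e^{i\varphi}$. Hankel's formula \cite[Section 1.1]{P} states that
\begin{equation*}
\frac1{\Gamma(p)}=\frac1{2\pi i}\int_{\gamma_r}e^zz^{-p}\,dz,\qquad p,r>0 .
\end{equation*}
Taking $p=\alpha k+\beta$ and $r^\alpha>\mu$, and summing a uniformly convergent geometric series, we find
\begin{equation*}
E_{\alpha,\beta}(-\mu)=\frac1{2\pi i}\int_{\gamma_r}\frac{e^zz^{\alpha-\beta}}{z^\alpha+\mu}\,dz .
\end{equation*}
For $|\arg z|\le\varphi$ the angle between $z^\alpha$ and $\mu$ is at most $\alpha\varphi<\pi$. Projecting on its bisector gives
\begin{equation*}
|z^\alpha+\mu|\ge c\,(|z|^\alpha+\mu),\qquad c=\cos\tfrac{\alpha\varphi}2>0 .
\end{equation*}
So the integrand has no pole in this sector, and by Cauchy's theorem we may take $r=1$. Hence
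\begin{equation*}
|E_{\alpha,\beta}(-\mu)|\le\frac1{2\pi c\,(1+\mu)}\int_{\gamma_1}e^{\mathrm{Re}\,z}|z|^{\alpha-\beta}\,|dz| .
\end{equation*}
The integral is finite since $\cos\varphi<0$, and $1+\mu\ge\mu^s$.
\end{Proof}

Solutions are understood as in \cite{LS,SY}.

\begin{definition}
A weak solution of \eqref{eq:problem} is a function $u$ with the following properties. For almost every $t$, $u(t)\in H^1_0(\Omega)$ and the equation holds in $L^2(\Omega)$. For some $\theta>0$, $u$ and $\partial_tu$ are continuous on $[0,\infty)$ with values in $D(A^{-\theta})$, and equal $u_0$ and $u_1$ at $t=0$.
\end{definition}

For $u_0=\sum a_ne_n$ and $u_1=\sum b_ne_n$ in $L^2(\Omega)$ there is exactly one weak solution, and separation of variables gives it \cite[Theorem 2.3]{SY}:
\begin{equation}\label{eq:series}
u(t)=\sum_{n=1}^\infty y_n(t)e_n,\qquad
y_n(t)=a_nE_{\alpha,1}(-\lambda_nt^\alpha)+b_n\,tE_{\alpha,2}(-\lambda_nt^\alpha).
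\end{equation}
Here $y_n$ is the power series solution of $\partial_t^\alpha y=-\lambda_ny$, $y(0)=a_n$, $y'(0)=b_n$. We use no estimate from \cite{SY} or \cite{LS}.

\section{Regularity for data in $H^1_0(\Omega)\times L^2(\Omega)$}
From here on $u_0\in H^1_0(\Omega)$, $u_1\in L^2(\Omega)$, and $u$ is the function \eqref{eq:series}. Theorem \ref{th:main} uses only the cases $\theta=0$ and $\theta=\frac12$ of the next lemma.

\begin{lemma}\label{le:smooth}
We have $u\in C([0,\infty);H^1_0(\Omega))\cap C((0,\infty);D(A))$ and, with $C=C(\alpha)$,
\begin{equation}\label{eq:smooth}
\|u(t)\|_{D(A^{\frac12+\theta})}\le C\,t^{-\alpha\theta}\big(\|\nabla u_0\|+t^{1-\alpha/2}\|u_1\|\big),
\qquad t>0,\quad 0\le\theta\le\tfrac12 .
\end{equation}
\end{lemma}
\begin{Proof}
Apply \eqref{eq:ML} with $s=\theta$ to the first term of $y_n$ and with $s=\frac12+\theta$ to the second:
\begin{equation*}
\lambda_n^{\frac12+\theta}|y_n(t)|\le C\,t^{-\alpha\theta}\big(\lambda_n^{\frac12}|a_n|+t^{1-\alpha/2}|b_n|\big).
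\end{equation*}
Taking $\ell^2$ norms gives \eqref{eq:smooth}. The same bound on the tails shows that \eqref{eq:series} converges locally uniformly on $[0,\infty)$ in $H^1_0(\Omega)$, and on $(0,\infty)$ in $D(A)$. This proves the continuity.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{th:interior}]
The right-hand side of \eqref{eq:smooth} is in $L^2(0,T)$ when $2\alpha\theta<1$, which proves (ii). Since $\partial_t^\alpha u=-Au$, statement (iii) is (ii) with $\frac12-\theta$ in place of $\theta$.

The part of (i) concerning $H^1_0(\Omega)$ is in Lemma \ref{le:smooth}. Differentiating the power series, we get
\begin{equation*}
y_n'(t)=-\lambda_na_nt^{\alpha-1}E_{\alpha,\alpha}(-\lambda_nt^\alpha)+b_nE_{\alpha,1}(-\lambda_nt^\alpha),
\end{equation*}
which is continuous on $[0,T]$. By \eqref{eq:ML} with $s=\frac12-\theta$ and $s=0$,
\begin{equation*}
\lambda_n^{-\theta}|y_n'(t)|\le C\big(t^{\alpha\theta-1+\alpha/2}\lambda_n^{\frac12}|a_n|+\lambda_1^{-\theta}|b_n|\big).
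\end{equation*}
The exponent of $t$ is positive for $\theta>\frac{2-\alpha}{2\alpha}$. Thus $\sum y_n'e_n$ converges in $D(A^{-\theta})$ uniformly on $[0,T]$, so its sum is $\partial_tu$, is continuous, and obeys the stated bound. The initial values follow from $y_n(0)=a_n$ and $y_n'(0)=b_n$.
\end{Proof}

\section{Hidden regularity}
The boundary enters through a single inequality, in which time plays no role.

\begin{lemma}\label{le:trace}
There is $C=C(\Omega)$ such that
\begin{equation}\label{eq:trace}
\int_{\partial\Omega}|\partial_\nu w|^2\,d\sigma\le C\,\|\nabla w\|\,\|\triangle w\|,\qquad w\in D(A).
\end{equation}
\end{lemma}
\begin{Proof}
As $\partial\Omega$ is of class $C^2$, the outer normal $\nu$ extends to a field $h\in C^1(\overline\Omega;\R^N)$. The divergence theorem for $|\nabla w|^2h\in W^{1,1}(\Omega;\R^N)$ gives
\begin{equation*}
\int_{\partial\Omega}|\nabla w|^2\,d\sigma
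=\int_\Omega\Big(|\nabla w|^2\,\mathrm{div}\,h+2\,h\cdot(D^2w)\nabla w\Big)dx
\le C\,\|\nabla w\|\,\|w\|_{H^2(\Omega)} .
\end{equation*}
Now use $|\partial_\nu w|\le|\nabla w|$ and \eqref{eq:elliptic}.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{le:smooth}, $u$ is continuous on $(0,\infty)$ with values in $H^2(\Omega)\cap H^1_0(\Omega)$. Hence $\partial_\nu u(t)$ is an ordinary trace and depends continuously on $t>0$ in $L^2(\partial\Omega)$. By \eqref{eq:trace}, and \eqref{eq:smooth} with $\theta=0$ and $\theta=\frac12$,
\begin{equation*}
\int_{\partial\Omega}|\partial_\nu u(t)|^2\,d\sigma
\le C\,\|\nabla u(t)\|\,\|\triangle u(t)\|
\le C\,t^{-\alpha/2}\big(\|\nabla u_0\|+t^{1-\alpha/2}\|u_1\|\big)^2 .
\end{equation*}
This proves \eqref{eq:fixed}. Since $\alpha<2$, we may integrate \eqref{eq:fixed} over $(0,T)$, and \eqref{eq:hidden} follows with $c_0(T)=\frac{2C}{2-\alpha}\,T^{1-\alpha/2}\max\{1,T^{2-\alpha}\}$.
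\end{Proof}

\begin{remark}\rm
By \eqref{eq:hidden}, the linear map $(u_0,u_1)\mapsto\partial_\nu u$ is bounded from $H^1_0(\Omega)\times L^2(\Omega)$ to $L^2((0,T)\times\partial\Omega)$. So the trace used here coincides with the one defined by density from more regular data.
\end{remark}

\begin{remark}\rm
The exponent $\alpha/2$ in \eqref{eq:fixed} cannot be lowered in general. Let $\Omega=(0,\pi)$, so that $e_n=\sqrt{2/\pi}\,\sin nx$ and $\lambda_n=n^2$. Take $u_1=0$ and $u_0=m^{-1/2}\sum_{n\le m}e_n/n$, for which $\|\nabla u_0\|=1$. Choose $\delta>0$ with $E_{\alpha,1}\ge\frac12$ on $[-\delta,0]$. At the times $t_m=(\delta/m^2)^{1/\alpha}\to0$,
\begin{equation*}
|\partial_xu(t_m,0)|^2=\frac2{\pi m}\Big(\sum_{n\le m}E_{\alpha,1}(-n^2t_m^\alpha)\Big)^2
\ge\frac m{2\pi}=\frac{\sqrt\delta}{2\pi}\,t_m^{-\alpha/2}.
\end{equation*}
\end{remark}

\end{document}
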